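\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\xc}{\mathbb X\mathcal C}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\mathbf{Vect}}
\newcommand{\ot}{\otimes}
\newcommand{\act}{\triangleright}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ren}{\mathsf R}
\newcommand{\br}[3]{\langle #1|#2|#3\rangle}
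\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\rk}{rk}

\title{Topological Holography and a Goldstone Theorem for Infinite Categorical Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We derive 1+1D topological holography from the lattice for symmetries with infinitely many charges, such as compact Lie groups, quantum groups and infinite discrete groups. The charges may form any finitely generated unitary tensor category $\mathcal C$. We first prove that the algebra of symmetric local operators determines the bulk: its sectors of operators are braided equivalent to the representations of the tube category $\mathbb X\mathcal C$, that is, to the Drinfeld center of $\mathrm{Fun}(\mathcal C^{\mathrm{op}},\mathbf{Vect})$. We then prove that every gapped ground state obeys an area law and determines a topological boundary condition of this bulk. Finally we prove a Goldstone theorem which uses no conserved current: the boundary condition is given by a Q-system in $\mathcal C$ unless the state is a generalized ferromagnet, in which the quantum dimension of the charge of a long interval diverges. Every Q-system occurs. The ferromagnetic exception also occurs, even for Hamiltonians that are uniformly gapped on all finite chains.
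}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Topological holography~\cite{JW,KLWZZ,ABEHS} describes a 1+1D quantum system with symmetry as the boundary of a 2+1D bulk, called the symmetry topological order or symmetry TFT. Let $\cC$ be the category of symmetry charges. The description makes two claims. The first is that the symmetric local operators determine the bulk, which is the Drinfeld center of $\cC$. The second is that a gapped ground state determines a topological boundary condition of the bulk, namely a module category over $\cC$, or equivalently a Lagrangian algebra~\cite{TW,BBPS}.

When $\cC$ is a fusion category, much of this has a microscopic foundation. Jones~\cite{Jon} proved the first claim using DHR bimodules, and Ref.~\cite{BJ} proves a converse. The second claim was established for matrix product states in~\cite{GLM}; for operator algebraic treatments see~\cite{EJ,MYL,Landau}.

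A continuous symmetry has infinitely many charges, and there the situation is less settled. Candidates for the bulk have been proposed on field theoretic and categorical grounds~\cite{BS,AB,JLTWZ}. Lan~\cite{Lan} defined the tube category $\xc$ of any rigid monoidal category by a coend, interpreted its morphisms as fixed-point local tensors, and related its representations to the center of $\hC=\Fun(\cC^\op,\ve)$. He left open whether this very large center describes a topological system when $\cC$ is infinite. His construction also leaves out the dynamics by design.

In this work we prove both claims without assuming that $\cC$ is finite. Our first theorem derives the bulk from the lattice.

\begin{theorem}\label{thm.bulk}
Let $\cC$ be a unitary tensor category and $A$ the algebra of symmetric local operators of a $\cC$-chain (Definition~\ref{def.chain}). The sectors of operators of $A$, which are defined from its local subalgebras alone (Definition~\ref{def.sect}), form a braided monoidal category, and
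\[ \Sect(A)\cong Z(\hC)\cong\Fun(\xc^\op,\ve). \]
\end{theorem}

The second claim needs a new ingredient. An infinite category usually has many more module categories than gapped phases. For a Lie group, those which break the symmetry continuously are ruled out by Goldstone's theorem, whose proof twists the state slowly using a conserved current~\cite{LPW}. A general categorical symmetry has no such current, so one has to find out what replaces Goldstone's theorem. Our main theorem gives the answer.

\begin{theorem}\label{thm.main}
Let $\omega$ be a gapped ground state of a symmetric Hamiltonian on a $\cC$-chain (Definition~\ref{def.gap}). Let $\sigma_n$ be the expectation value of $\log d(y)$, where $y$ is the total charge of the interval $(-n,0]$.
\begin{enumerate}
\item \emph{(Area law.)} For every $\epsilon>0$ there is an $R$ such that, on every interval, $\omega$ is supported with probability at least $1-\epsilon$ on an object with at most $R$ simple summands.
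\item \emph{(Topological boundary.)} The superselection sectors of $\omega$ on left half-lines generate an indecomposable semisimple $\cC$-module category $\cM_\omega$. If $\omega$ is unsaturated (Definition~\ref{def.unsat}), its order parameters form the full center of $\cM_\omega$, an algebra in $\Sect(A)$.
\item \emph{(Goldstone theorem.)} Either $\cM_\omega$ is the category of modules over a Q-system in $\cC$, or $\omega$ is \emph{ferromagnetic}, meaning that $\sigma_n\to\infty$. If $\omega$ is translation invariant, exactly one of the two holds.
\end{enumerate}
Every Q-system occurs, after blocking sites. Ferromagnetic ground states also occur, even for Hamiltonians that are uniformly gapped on all finite open chains.
\end{theorem}

In particular, if the simple objects of $\cC$ have bounded dimension, the boundary conditions realized by gapped ground states are exactly those given by Q-systems.

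The physical picture is as follows. For Theorem~\ref{thm.bulk} we renormalize an operator by projecting all distant sites onto the vacuum. The only memory of those sites is that a charge can be carried past the operator, and this is a half-braiding. For Theorem~\ref{thm.main}, an order parameter of charge $x$ at the end of a half-line emits the charge $x$ without changing the state. By the area law the state of a long interval lives on an object $g$ with boundedly many summands, so all order parameters must fit inside $\bar g\ot g$. If $d(g)$ stays bounded, there is room for only finitely many.

Several tools are borrowed. The bimodules that realize the center are those of~\cite{Jon}, and we use Tambara's description of the center~\cite{Tam,PS}. The area law for spin chains is due to Hastings~\cite{Has}. Our proof follows the polynomial method of~\cite{ALV,AKLV}, with a different truncation, because the charge shared by an interval and its complement obstructs the usual one. Passing from an area law to half-line sectors follows Matsui and Ogata~\cite{Mat,Oga}, and we use a compactness criterion in the spirit of~\cite{BDL}.

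The scope of the results has three limits. We do not prove that $\cM_\omega$ is a complete invariant of gapped phases. We constrain the module categories of ferromagnetic states (Proposition~\ref{prop.bound}) but do not classify them. Finally, our local algebras are finite dimensional, so anomalous Lie group symmetries on infinite dimensional sites are not covered.

Section~\ref{sec.pre} fixes the setting and Section~\ref{sec.bulk} proves Theorem~\ref{thm.bulk}. The three parts of Theorem~\ref{thm.main} are proved in Sections~\ref{sec.area}, \ref{sec.mod} and~\ref{sec.gold}; the last of these also contains the examples.

\section{Preliminaries}\label{sec.pre}

Throughout, $\cC$ is a \emph{unitary tensor category}: a strict rigid C*-tensor category with simple unit $\one$, closed under finite direct sums and subobjects. It is semisimple, and may have infinitely many simple objects. We write $xy$ for $x\ot y$, $\bar x$ for the dual, $d(x)$ for the quantum dimension, and $\ell(x)$ for the number of simple summands, counted with multiplicity. If $y,y'$ are simple and $y'\subset xy$, then $y\subset\bar xy'$. Therefore
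\begin{equation}\label{eq.dim}
d(y)/d(x)\le d(y')\le d(x)d(y),\qquad \ell(xy)\le d(x)^2,
\end{equation}
and the same holds with $yx$ in place of $xy$.

\begin{definition}[Chain]\label{def.chain}
A \emph{site} is an object $X\in\cC$ with an isometry $o:\one\to X$, the \emph{vacuum}, such that every object of $\cC$ is a retract of a tensor power of $X$. For a finite interval $I\subset\mathbb Z$, let $X^I$ be the tensor product of one copy of $X$ for each point of $I$. The \emph{$\cC$-chain} with site $X$ consists of the algebras
\[ A_I=\cC(X^I,X^I),\qquad A=\bigcup_IA_I, \]
with inclusions given by tensoring with identities. We write $A_{\le k}$ for the union of the $A_I$ with $I\subset(-\infty,k]$, and $p_I\in A_I$ for the projection onto the vacuum on all sites of $I$. A \emph{placement} of $a\in\cC$ in $I$ is a pair $j:a\to X^I$, $q:X^I\to a$ with $qj=\id_a$.
\end{definition}

\begin{remark}
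A site exists exactly when $\cC$ is finitely generated. For $\cC=\Rep G$ with $G$ a compact Lie group, $A$ is the algebra of $G$-invariant local operators of an ordinary spin chain. For example, two blocked spin-$\frac12$ sites form a site for $\Rep SO(3)$. Other examples are Temperley--Lieb chains, and the chains of $\Gamma$-graded Hilbert spaces for a finitely generated group $\Gamma$.
\end{remark}

The category $\hC=\Fun(\cC^\op,\ve)$ of linear functors consists of arbitrary direct sums of objects of $\cC$. An object of the center $Z(\hC)$ is an object $z\in\hC$ with a half-braiding $\gamma_{z,x}:zx\to xz$, and the braiding is $\gamma_{z,z'}$. A half-braiding is determined by its components at $x\in\cC$. Hence the main theorem of~\cite{Lan} gives an equivalence
\[ Z(\hC)\cong\Fun(\xc^\op,\ve),\qquad z\mapsto\hC(-,z), \]
where $\xc$ has the objects of $\cC$ and the morphisms $\xc(a,b)=\int^x\cC(ax,xb)$.

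\begin{definition}[Tambara module]
A \emph{Tambara module} is a bilinear functor $T:\cC^\op\times\cC\to\ve$ with maps $T(a,b)\to T(xay,xby)$, written $t\mapsto x\cdot t\cdot y$. These are required to be natural in $a,b$, dinatural in $x,y$, associative and unital.
\end{definition}

Tambara's theorem~\cite{Tam} states that $Z(\hC)$ is equivalent to the category of Tambara modules. The equivalence sends $z$ to $T_z(a,b)=\hC(a,bz)$, where the left action is the tensor product and the right action uses $\gamma$. We identify the two categories.

\medskip
A module category over $\cC$ will be a left module C*-category, with action $x\act m$. If $\End(m)=\C$, the normalized partial trace over $x$ is a faithful state $\tau$ on $\End(x\act m)$. It satisfies the Pimsner--Popa inequality $\theta\le d(x)^2\tau(\theta)$ for $\theta\ge0$. Hence $x\act m$ is a finite direct sum of simple objects.

\begin{definition}[Q-system]
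A \emph{Q-system} is an algebra $Q\in\cC$ with $\dim\cC(\one,Q)=1$, such that the adjoint of the multiplication is an isometric map of $Q$-bimodules. Its right modules form a module category $\cC_Q$.
\end{definition}

Let $\cM$ be an indecomposable semisimple module category and $m\in\cM$ a simple object. By~\cite[Appendix]{NY}, $\cM\cong\cC_Q$ for some Q-system $Q$ if and only if
\begin{equation}\label{eq.dm}
d(m)^2:=\sum_{x\text{ simple}}d(x)\dim\cM(m,x\act m)
\end{equation}
is finite. In that case, multiplicativity of the dimension under $\ot_Q$ gives, for simple $m,m'$,
\begin{equation}\label{eq.dmm}
\sum_{x\text{ simple}}d(x)\dim\cM(m',x\act m)=d(m)d(m').
\end{equation}

\begin{definition}[Gapped ground state]\label{def.gap}
A \emph{symmetric Hamiltonian} is a formal sum $H=\sum_jh_j$ of uniformly bounded self-adjoint elements $h_j\in A_{[j,j+1]}$. A pure state $\omega$ on $A$ is a \emph{gapped ground state} if, for some $\lambda>0$,
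\[ \omega(a^*[H,a])\ge\lambda\big(\omega(a^*a)-|\omega(a)|^2\big)\qquad\text{for all }a\in A. \]
\end{definition}

Any finite-range Hamiltonian has this form after blocking sites. Let $(\cH,\Omega)$ be the GNS representation of $\omega$; we do not distinguish $A$ from its image. The operator $a\Omega\mapsto[H,a]\Omega$ is essentially self-adjoint on $A\Omega$. Its closure, again called $H$, satisfies $H\Omega=0$ and $H\ge\lambda$ on $\Omega^\perp$. The usual proofs~\cite[Sections~5.3 and~6.2]{BR} apply, since they use only that the algebras of disjoint intervals commute.

\begin{remark}
We ask for a gap only among the states created from $\Omega$ by symmetric operators. Nothing is assumed about charged or twisted sectors, about finite chains, or about translation invariance.
\end{remark}

\section{The equivalence \texorpdfstring{$\Sect(A)\cong Z(\hC)$}{with the Drinfeld center}}\label{sec.bulk}

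\begin{definition}[Sectors of operators]\label{def.sect}
Let $V$ be an $A$-bimodule.
\begin{enumerate}
\item A vector $v\in V$ is \emph{localized} in $I$ if it commutes with $A_J$ for every interval $J$ disjoint from $I$. Such vectors form a subspace $V_I$. We call $V$ \emph{local} if $V=\bigcup_IV_I$. Local bimodules form an abelian category $\Loc(A)$, closed under $\ot_A$.
\item A local $V$ is \emph{negligible} if, for every $v\in V$ and every interval $I$, there are nonzero $f,f'\in A$, supported to the left and to the right of $I$ respectively, with $ff'v=0$. A \emph{weak isomorphism} is a morphism in $\Loc(A)$ with negligible kernel and cokernel.
\item A local $V$ is a \emph{sector of operators} if $\Hom(-,V)$ turns weak isomorphisms into bijections. These form a full subcategory $\Sect(A)$.
\end{enumerate}
\end{definition}

\begin{remark}
If $\cC$ is a fusion category, a nonzero $f\in A_J$ generates the unit ideal of $A_{J'}$ for long enough $J'\supset J$. Then only the zero bimodule is negligible, and every local bimodule is a sector. For $\cC=\Rep U(1)$, the fully polarized state is a character of $A$, and it defines a one dimensional negligible bimodule. Such bimodules exist only in a background that has no room for more charge. They have to be discarded to obtain the bulk.
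\end{remark}

The following is the precise form of Theorem~\ref{thm.bulk}.

\begin{theorem}\label{thm.sect}
The inclusion $\Sect(A)\subset\Loc(A)$ has a left adjoint, and applying it to $\ot_A$ makes $\Sect(A)$ monoidal. There is a unique braiding on $\Sect(A)$ that sends $v\ot w$ to $w\ot v$ whenever $v$ is localized to the left of $w$. There is a braided equivalence $S:Z(\hC)\to\Sect(A)$ with $S(z)_I=\hC(X^I,X^Iz)$.
\end{theorem}

\begin{proof}
For a Tambara module $T$, let $S(T)=\varinjlim_IT(X^I,X^I)$, with transition maps given by the two-sided action. These maps are injective, since compressing the new sites onto the vacuum is a left inverse. The space $S(T)$ is an $A$-bimodule, and $T(X^I,X^I)\subset S(T)_I$ by dinaturality. We construct a left adjoint $\Ren$ of $S$.

\emph{The functor $\Ren$.} Consider the left and right $A$-modules
\[ U_a=\varinjlim_I\cC(a,X^I),\qquad U^b=\varinjlim_I\cC(X^I,b), \]
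where the transition maps put $o$, respectively $o^*$, on the new sites. For $V\in\Loc(A)$ define
\[ \Ren V(a,b)=U^b\ot_AV\ot_AU_a, \]
and write $\br rvi$ for $r\ot v\ot i$. Choose $I$ on which $r$ and $i$ are defined and in which $v$ is localized. For a placement $(j,q)$ of $x$ in an interval $J$ to the right of $I$, put
\[ \br rvi\cdot x=\br{r\ot q}{v}{i\ot j}, \]
with the vacuum on any sites in between. Let $f:x\to x'$, and let $(j',q')$ be a placement of $x'$ in $J$. Then $j'fq\in A_J$ commutes with $v$, so
\[ \br{r\ot q'}{v}{i\ot j'f}=\br{r\ot fq}{v}{i\ot j}. \]
For $f=\id$ this shows that the placement does not matter, and for general $f$ it is dinaturality. The action respects the relations of $\ot_A$, because $J$ can be taken to the right of any given element of $A$. The left action is defined in the same way, and associativity follows by placing objects side by side. Thus $\Ren V$ is a Tambara module.

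\emph{The adjunction.} Define
\begin{align*}
\eta:V&\to S\Ren V, & v&\mapsto\br{\id_{X^I}}{v}{\id_{X^I}} && (v\in V_I),\\
\varepsilon:\Ren ST&\to T, & \br rti&\mapsto T(i,r)t && (t\in T(X^I,X^I)).
\end{align*}
The map $\eta$ does not depend on $I$, as one sees by using identity placements in the definition of the action. The map $\varepsilon$ does not depend on $I$ and respects the actions, by dinaturality and the identities $o^*o=\id$, $qj=\id$. Both triangle identities are immediate. One of them says that $v=\varepsilon\br{\id_{X^I}}v{\id_{X^I}}$ for $v\in S(T)_I$, which proves $S(T)_I=T(X^I,X^I)$.

The counit is invertible. Indeed, let $(j,q)$ and $(j',q')$ be placements of $a$ and $b$ in $I$. Then $t\mapsto\br{q'}{T(q,j')t}{j}$ is a right inverse of $\varepsilon$. Any finitely many elements of $\Ren ST(a,b)$ are in its image once $I$ is large, because
\[ \br rti=\br{q'}{(j'r)\,t\,(iq)}{j}=\br{q'}{T(q,j')\,T(i,r)\,t}{j}. \]
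Hence $S$ is fully faithful.

\emph{The kernel of $\Ren$.} A placement $(j,q)$ of $a$ in $I$ gives idempotents $jq\,p_{J\setminus I}$ for $J\supset I$, and $U_a=\varinjlim_JA\,jq\,p_{J\setminus I}$. Similarly $U^b$ is a filtered colimit of projective modules. So $\Ren$ is exact, and
\[ \Ren V(X^I,X^I)=\varinjlim_J\,p_{J\setminus I}Vp_{J\setminus I}. \]
If $\Ren V=0$, each $v\in V_I$ is therefore killed by some $p_{J\setminus I}$, and $V$ is negligible.

Conversely, let $V$ be negligible. Take $\br rvi$ with all data in $I$, and take $f,f'$ with $ff'v=0$ as in Definition~\ref{def.sect}. The operator $f'$ has a nonzero matrix element on some simple object $y$. Place $\bar y$ further to the right. Since $\one\subset y\bar y$, we get $\alpha f'\beta=p_{J'}$ for some $J'$ to the right of $I$ and some $\alpha,\beta\in A_{J'}$. In the same way $f$ gives a projection $p_J$ to the left of $I$. All these operators commute with $v$, so $p_Jp_{J'}v=0$. But $r=rp_Jp_{J'}$ in $U^b$, so $\br rvi=0$.

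Thus the weak isomorphisms are the morphisms inverted by $\Ren$. By adjunction every $S(T)$ is a sector. If $V$ is a sector, then $\eta$ is a weak isomorphism between sectors, hence an isomorphism. So $S$ is an equivalence onto $\Sect(A)$, and $S\Ren$ is left adjoint to the inclusion.

\emph{Fusion.} There is a natural isomorphism
\begin{equation}\label{eq.fus}
\Ren(V\ot_AW)(a,b)\cong\int^c\Ren V(c,b)\ot\Ren W(a,c).
\end{equation}
With all data in a common interval $I$, the two inverse maps are
\begin{align*}
\br r{v\ot w}i&\mapsto\br rv{\id_{X^I}}\ot\br{\id_{X^I}}wi,\\
\br rv{i'}\ot\br{r'}wi&\mapsto\br r{v\ot(i'r')w}i.
\end{align*}
They do not depend on $I$, because $p_{J\setminus I}$ commutes with $w$ and fixes $i$. By~\eqref{eq.fus}, tensor products of weak isomorphisms are weak isomorphisms. Therefore $S\Ren(V\ot_AW)$ is a monoidal structure on $\Sect(A)$~\cite{Day}, with unit $A=S(\one)$. The multiplication
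\[ \mu:S(z)\ot_AS(z')\to S(zz'),\qquad v\ot w\mapsto(v\ot\id_{z'})\circ w, \]
is associative and unital. Under~\eqref{eq.fus}, $\Ren\mu$ is the co-Yoneda isomorphism $\int^c\hC(c,bz)\ot\hC(a,cz')\cong\hC(a,bzz')$. So $S$ is a monoidal equivalence.

\emph{Braiding.} Let $v:X^I\to X^Iz$ and $w:X^J\to X^Jz'$, with $J$ immediately to the right of $I$. Write $v\ot w$ on the right hand sides below for the tensor product of morphisms. Naturality of $\gamma$ gives
\[ \mu(v\ot w)=(\id\ot\gamma_{z,X^J}\ot\id)\circ(v\ot w),\qquad \mu(w\ot v)=(\id\ot\gamma_{z,X^Jz'})\circ(v\ot w). \]
By the hexagon equation, $S(\gamma_{z,z'})$ maps the first to the second. So the braiding of $Z(\hC)$ has the stated property.

For uniqueness, take $g:a\to z$ and $g':a'\to z'$ with $a,a'\in\cC$. Place $a$ in $I$ and $a'$ in any interval to the right of $I$. Let $v$ be the composite $X^I\to a\to z\to X^Iz$, whose last arrow inserts the vacuum, and define $w$ likewise. Compressing $\mu(v\ot w)$ with the placements on the input and the vacuum on the output returns $g\ot g'$. These morphisms are jointly epic onto $zz'$. So a morphism out of $zz'$ is determined by its effect on the products $\mu(v\ot w)$.
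\end{proof}

The uniqueness argument allows $v$ and $w$ to be arbitrarily far apart. All the structure on $\Sect(A)$ is therefore insensitive to bounded changes of supports.

\begin{corollary}
Let $A$ be a $\cC$-chain and $A'$ a $\cC'$-chain. An algebra isomorphism $A\to A'$ which, together with its inverse, enlarges supports by a bounded distance induces a braided equivalence $Z(\hC)\cong Z(\widehat{\cC'})$.
\end{corollary}

\begin{remark}
The tube category itself is visible on the lattice. Put $a_I=\overline{X^I}X^I$. Then $S(z)_I=\hC(a_I,z)$ is the value at $a_I$ of the tube representation $z$. By the Yoneda lemma, the natural operations $V_I\to V_J$ on sectors are exactly the elements of $\xc(a_J,a_I)$. The coend of~\cite{Lan} is thus reached by an ordinary renormalization, namely the projection of distant sites onto the vacuum.
\end{remark}

\section{The area law}\label{sec.area}

From now on $\omega$ is a gapped ground state. After shifting and rescaling the Hamiltonian, we may assume $\omega(h_j)=0$ and $\|h_j\|\le1$. Put $\kappa=d(X)^2$.

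The Hilbert space does not factorize across an interval. Instead, as a representation of $A_I$,
\[ \cH=\bigoplus_{y\text{ simple}}\cC(y,X^I)\ot\cH_y. \]
We write $y_I$ for the label $y$, the total charge of $I$. Functions of $y_I$ are central elements of $A_I$.

\begin{definition}[Rank]
A \emph{product vector} for $I$ is a vector $w\ot\zeta$ in a single summand of this decomposition. The \emph{rank} $\rk_I\psi$ is the least number of product vectors with sum $\psi$.
\end{definition}

Taking Schmidt decompositions in each summand writes $\psi$ as a sum of $\rk_I\psi$ orthogonal product vectors. Equivalently, $\rk_I\psi=\ell(g)$, where $g\subset X^I$ is the smallest subobject whose projection fixes $\psi$.

\begin{lemma}\label{lem.rank}
The rank $\rk_I$ is subadditive, and is not increased by operators in $A_I$ or in its commutant $A_I'$. Adding one site to $I$ changes the rank by a factor between $\kappa^{-1}$ and $\kappa$.
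\end{lemma}

\begin{proof}
The first sentence is clear. Let $X^J=X^IX$; the other side is symmetric. If $\psi$ is supported on $g\subset X^I$, it is supported on $gX\subset X^J$, and $\ell(gX)\le\kappa\ell(g)$ by~\eqref{eq.dim}. Conversely, a morphism $w:y\to X^IX$ factors through $gX$, where $g$ is the image of its mate $y\bar X\to X^I$. So a product vector for $J$ has $\rk_I\le\ell(y\bar X)\le\kappa$.
\end{proof}

In particular, an operator in $A_K$ multiplies $\rk_I$ by at most $\kappa^{2|K|}$, for every $I$. This follows by enlarging $I$ to $I\cup K$ and shrinking it back when the two intervals meet.

Let $H_J\in A_J$ be the sum of the terms $h_j$ with $[j,j+1]\subset J$.

\begin{lemma}\label{lem.var}
There is a constant $c$, depending only on $\lambda$ and $\kappa$, such that for every interval $J$ we have $\|H_J\Omega\|^2\le c$, and the variance of $\log d(y_J)$ in $\omega$ is at most $c$.
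\end{lemma}

\begin{proof}
For self-adjoint $f\in A$, the gap bounds the variance by $\omega(f[H,f])/\lambda=\omega([f,[H,f]])/2\lambda$. For $f=H_J$, the double commutator involves a bounded number of terms near the ends of $J$.

For $f=\log d(y_J)$, let $J^+$ be $J$ enlarged by one site on each side, and let $f^+=\log d(y_{J^+})$. Let $B\in A_{J^+}$ be the sum of the two terms crossing the ends of $J$. Since $f$ is central in $A_J$ and $f^+$ is central in $A_{J^+}$,
\[ [f,[H,f]]=[f-f^+,[B,f-f^+]]. \]
Finally, $\|f-f^+\|\le\log\kappa$ by~\eqref{eq.dim}.
\end{proof}

\begin{theorem}\label{thm.area}
For every $\epsilon>0$ there is an $R$, depending only on $\epsilon$, $\lambda$ and $\kappa$, such that for every interval $I$ the vector $\Omega$ is within $\epsilon$ of a vector with $\rk_I\le R$.
\end{theorem}

\begin{proof}
Let $I_j$ be $I$ enlarged by $j$ sites on each side, so that $I_0=I$. Put $B_j=H_{I_j}-H_{I_{j-1}}$. Then $\|B_j\|\le2$ and $B_j\in A_{I_j}$, and for $j\ge2$ the operator $B_j$ commutes with $A_{I_{j-2}}$. For an integer $s\ge4$, write
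\[ H=H_I+B_1+\dots+B_s+H_{\rm out},\qquad H_{\rm out}=H-H_{I_s}. \]
The self-adjoint operator $H_{\rm out}$ commutes with $A_{I_{s-1}}$ on the invariant core $A\Omega$, so its spectral projections do too.

\emph{Compression.} Let $\Pi_{\rm in}$ and $\Pi_{\rm out}$ be the spectral projections of $H_I$ and $H_{\rm out}$ for an interval $[-t,t]$. They commute; let $\Pi$ be their product. Since $H_{\rm out}\Omega=-H_{I_s}\Omega$, Lemma~\ref{lem.var} gives $\|(1-\Pi)\Omega\|^2\le2c/t^2$. The projection $\Pi$ commutes with $H-B_1-B_s$, and $H\Omega=0$, so
\[ \langle\Pi\Omega,H\Pi\Omega\rangle=-\langle\Pi\Omega,(B_1+B_s)(1-\Pi)\Omega\rangle\le4\sqrt{2c}/t. \]
Let $H'$ be the compression of $H$ to $\Pi\cH$. Then $0\le H'\le2t+2s$. By the min-max principle, for large $t$ it has a simple lowest eigenvalue $E=O(1/t)$, and the rest of its spectrum is at least $\lambda$. Its normalized ground state $\Omega'$ satisfies
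\[ \lambda\big(1-|\langle\Omega,\Omega'\rangle|^2\big)\le\langle\Omega',H\Omega'\rangle=E. \]
Fix $t$, independently of $I$ and $s$, so that $E\le\lambda/2$ and $\|\Omega-\Omega'\|\le\epsilon/2$ for a suitable phase of $\Omega'$.

\emph{Polynomials in $H'$ create little rank.} On $\Pi\cH$ we have $H'=B_1'+\dots+B_s'$, where $B_j'=B_j$ for $1<j<s$ and
\[ B_1'=\Pi_{\rm in}(H_I+B_1)\Pi_{\rm in},\qquad B_s'=\Pi_{\rm out}(B_s+H_{\rm out})\Pi_{\rm out}. \]
Put $l=s^2$. A polynomial of degree $l$ in $H'$ is a linear combination of at most $(l+1)^s$ operators $F_{\mathbf n}$ with $n_1+\dots+n_s\le l$. Here $F_{\mathbf n}$ is the sum of all words that contain each $B_j'$ exactly $n_j$ times.

Given $\mathbf n$, choose $1<j<s$ with $n_j\le l/(s-2)\le2s$. For complex numbers $(u_i)_{i\ne j}$ put
\[ Y=\sum_{i<j}u_iB_i'\in A_{I_{j-1}},\qquad Y'=\sum_{i>j}u_iB_i'\in A_{I_{j-1}}'. \]
Let $G_u$ be the sum of all words of length $n_1+\dots+n_s$ in $Y+Y'$ and $B_j$ that contain $B_j$ exactly $n_j$ times. Averaging each $u_i$ over the $(l+1)$-th roots of unity expresses $F_{\mathbf n}$ as a linear combination of at most $(l+1)^s$ operators $G_u$.

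We estimEach $G_u$ is a sum of at most $(l+1)^{n_j}$ words. Each word has $n_j$ factors $B_j$ and $n_j+1$ powers of $Y+Y'$. By Lemma~\ref{lem.rank}, a factor $B_j$ multiplies $\rk_{I_{j-1}}$ by at most $\kappa^4$. By the binomial formula, a power of $Y+Y'$ multiplies it by at most $l+1$. Passing from $I$ to $I_{j-1}$ and back costs at most $\kappa^{4s}$. Altogether, a polynomial of degree $l$ in $H'$ multiplies $\rk_I$ by at most
\[ D=(l+1)^{6s+1}\kappa^{12s}=e^{O(s\log s)}. \]
The projection $\Pi$ does not increase $\rk_I$, since $\Pi_{\rm in}\in A_I$ and $\Pi_{\rm out}\in A_I'$.

\emph{Bootstrapping.} A rescaled Chebyshev polynomial $P$ of degree $l$ satisfies $P(E)=1$ and
\[ |P|\le\delta:=2\exp\Big(-s^2\sqrt{\lambda/(2t+2s)}\Big)\quad\text{on }[\lambda,2t+2s]. \]
Fix $s$ so large that $D\delta^2\le1/2$. The self-adjoint operator $K=P(H')\Pi$ fixes $\Omega'$, has norm at most $\delta$ on its orthogonal complement, and multiplies $\rk_I$ by at most $D$.

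Let $\psi$ be a unit product vector with maximal overlap $\nu=\langle\Omega',\psi\rangle>0$. Then $K\psi$ is a sum of at most $D$ orthogonal product vectors, and $\|K\psi\|^2\le\nu^2+\delta^2$. Hence
\[ \nu=\langle\Omega',K\psi\rangle\le\nu\sqrt{D(\nu^2+\delta^2)}, \]
which gives $\nu^2\ge1/2D$. The vector $\nu^{-1}K^k\psi$ has rank at most $D^k$ and lies within $\sqrt{2D}\,\delta^k$ of $\Omega'$. Choose $k$ to make this at most $\epsilon/2$.
\end{proof}

This proves part~1 of Theorem~\ref{thm.main}. By the observation after Lemma~\ref{lem.rank}, every vector $a\Omega$ with $a\in A$ has the same property, with $R$ depending on $a$. By density, so does every vector of $\cH$.

\section{The module category \texorpdfstring{$\cM_\omega$}{of a gapped ground state} and its full center}\label{sec.mod}

Let $\cR_k=A_{\le k}''$ be the von Neumann algebra of a left half-line.

\begin{lemma}\label{lem.atomic}
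As a representation of $A_{\le k}$, the space $\cH$ is a direct sum of irreducible representations.
\end{lemma}

\begin{proof}
It suffices to show that the support in $\cR=\cR_k$ of each unit vector $\psi$ is a sum of minimal projections. Define $\Theta:\cR\to(\cR')_*$ by $\Theta(a)(b)=\langle\psi,ab\psi\rangle$.

We first show that $\Theta$ is compact. Fix $\epsilon$, and let $I\subset(-\infty,k]$. Take $\psi'$ within $\epsilon$ of $\psi$, with $\|\psi'\|\le1$ and $\rk_I\psi'\le R$. Let $e\in A_I$ be its support. For $a\in A_I$ and $b\in\cR'$, the number $\langle\psi',ab\psi'\rangle$ depends on $a$ only through $eae$, and $\dim eA_Ie\le R^2$. So $\Theta|_{A_I}$ is within $2\epsilon$ of a contraction of rank at most $R^2$, with $R$ independent of $I$. This bounds the size of any $5\epsilon$-separated subset of the image of the unit ball of $A_{\le k}$. By Kaplansky's density theorem, $\Theta$ is compact.

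Let $\cN$ be the corner of $\cR$ given by the support of $\psi$. It acts in standard form on $\overline{\cN\psi}$, where its commutant is a compression of $\cR'$. Let $\Delta$ and $\mathsf J$ be the modular operator and conjugation. For $a\in\cN$,
\[ \|\Delta^{1/4}a\psi\|^2=\langle\psi,a^*\,\mathsf Ja^*\mathsf J\,\psi\rangle\le\|\Theta(a^*)\|\,\|a\|. \]
So $\{\Delta^{1/4}a\psi:\|a\|\le1\}$ is precompact. This set is invariant under $\Delta^{it}$ and has dense span, so $\Delta$ has pure point spectrum. It also contains $a\psi$ for every $a$ in the unit ball of the centralizer $\cN_0$ of the state. Hence $\cN_0$ is atomic, since a diffuse summand would contain an infinite orthogonal sequence of unitaries.

Let $e$ be a minimal projection of $\cN_0$. The algebra $e\cN e$ is weakly spanned by eigenoperators $v$ of the modular group. For such $v\neq0$, both $v^*v$ and $vv^*$ lie in $e\cN_0e=\C e$, so they are equal. The KMS condition then forces the eigenvalue to be $1$, that is, $v\in\C e$. So $e$ is minimal in $\cN$.
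\end{proof}

To let $\cC$ act on half-line representations, we allow an extra charge at the end of the half-line.

\begin{definition}[Half-line sectors]
Let $\cB_k$ be the $*$-category with the objects of $\cC$ and the morphisms
\[ \cB_k(a,b)=\varinjlim_{j\to-\infty}\cC(X^{(j,k]}a,X^{(j,k]}b). \]
A \emph{half-line sector} is a $*$-functor $m$ from $\cB_k$ to Hilbert spaces. With bounded natural transformations as morphisms, these form a module category $\mathfrak H$, where $(x\act m)(a)=m(ax)$.
\end{definition}

The functor $\cB_{k+1}\to\cB_k$, $a\mapsto Xa$, is fully faithful and commutes with tensoring on the right, and every object is a retract of one in its image. So $\mathfrak H$ does not depend on $k$, and translation acts on $\mathfrak H$ by a module autoequivalence. Write $m[k]$ for the value of $m$ at the unit object of $\cB_k$. It is a representation of $A_{\le k}$. For $I=(j,k]$, as representations of $A_{\le j}$ and $A_I$,
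\begin{equation}\label{eq.restrict}
m[k]=(X^I\act m)[j]=\bigoplus_{y\text{ simple}}\cC(y,X^I)\ot(y\act m)[j].
\end{equation}
As for any corner of a C*-algebra, $m\mapsto m[k]$ is a bijection from the simple sectors with $m[k]\ne0$ to the irreducible representations of $A_{\le k}$, with inverse given by induction. We say that a simple sector $m$ \emph{occurs at the cut $k$} if $m[k]$ is nonzero and is a subrepresentation of $\cH$.

Call two simple sectors $m,m'$ \emph{connected} if $m'\subset x\act m$ for some $x\in\cC$. This is an equivalence relation by Frobenius reciprocity. By the finiteness noted in Section~\ref{sec.pre}, the finite direct sums of sectors in one class form an indecomposable semisimple module category.

\begin{theorem}\label{thm.mod}
All simple sectors that occur, at any cut, lie in a single class. We denote the corresponding module category by $\cM_\omega$.
\end{theorem}

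\begin{proof}
For a class $\cM$, let $z_k(\cM)$ be the central projection of $\cR_k$ onto the sectors in $\cM$. By Lemma~\ref{lem.atomic}, $\sum_\cM z_k(\cM)=1$ for each $k$. By~\eqref{eq.restrict}, $z_{k+1}(\cM)\le z_k(\cM)$. Hence $z_k(\cM)$ does not depend on $k$, and so it commutes with $A$. Since $\omega$ is pure, it is $0$ or $1$.
\end{proof}

\begin{remark}
The category $\cM_\omega$ is unchanged when $\omega$ evolves for a finite time under a symmetric, possibly time-dependent, Hamiltonian. Removing the term across the cut changes the evolution by an inner automorphism of the norm closure of $A$. The remaining evolution acts on the norm closure of $\cB_k$ and commutes with tensoring on the right, so it induces a module autoequivalence of $\mathfrak H$.
\end{remark}

We now relate $\cM_\omega$ to the bulk of Section~\ref{sec.bulk}. For a module category $\cM$, let $T_\cM(a,b)$ be the space of bounded natural transformations from $a\act-$ to $b\act-$. It is a Tambara module, with $(x\cdot\theta\cdot y)_m=x\act\theta_{y\act m}$. Composition makes it an algebra $L_\cM\in Z(\hC)$, the \emph{full center} of $\cM$. For fusion categories, the full centers of indecomposable module categories are precisely the Lagrangian algebras~\cite{DMNO}.

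\begin{definition}\label{def.unsat}
The \emph{order parameters} of $\omega$ are the elements of the algebra
\[ \mathcal E_\omega=\bigcup_{j<k}\ \cR_j'\cap\cR_k. \]
The state $\omega$ is \emph{unsaturated} if, for every $n$ and every left or right half-line, the projections $p_J$ with $J$ of length $n$ in that half-line have supremum $1$ on $\cH$.
\end{definition}

An order parameter is a string of symmetric operators, coming from the far left, that is invisible except near its end. The algebra $\mathcal E_\omega$ contains $A$ and is a local $A$-bimodule.

Being unsaturated means that there is room for extra charge on both sides. It holds, for example, if $\omega$ is translation invariant and $\omega(p_J)>0$ for all $J$. Indeed, the suprema then decrease, as the half-line recedes, to a nonzero projection that commutes with $A$.

\begin{theorem}
If $\omega$ is unsaturated, then $\mathcal E_\omega\cong S(L_{\cM_\omega})$ as algebras containing $A$.
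\end{theorem}

\begin{proof}
We claim that every simple object of $\cM_\omega$ occurs at every cut $k$. Let $m$ occur at $k$, with central projection $z_m\in\cR_k$, and let $x\in\cC$. Choose $n$ such that $x,\bar x\subset X^n$. There are intervals $J\subset(-\infty,k]$ and $J'\subset(k,\infty)$ of length $n$ with $z_mp_Jp_{J'}\ne0$. A vacuum block can be moved next to the cut by a partial isometry that shifts the intervening sites. This partial isometry is supported on one side of the cut, so it commutes with $z_m$. Thus $z_mp_{(k-n,k+n]}\neq0$.

By~\eqref{eq.restrict}, $m$ occurs at the cut $k+n$, and $m[k+n]$ contains a unit vector $\zeta$ that is the vacuum on $(k-n,k+n]$. Apply to $\zeta$ the operator that turns this vacuum into a pair, through the isometry $\one\to\bar xx\subset X^nX^n$. The result lies in $(x\act m)[k]$, and the state it defines on $\End(x\act m)$ is the normalized partial trace. This state is faithful, so every summand of $x\act m$ occurs at $k$. The claim follows.

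Consequently $\cR_k=\prod_mB(m[k])$, the bounded product over all simple objects of $\cM_\omega$. Moreover, $m\mapsto m[j]$ is fully faithful on $\cM_\omega$. For $I=(j,k]$, equation~\eqref{eq.restrict} now gives
\[ \cR_j'\cap\cR_k=\prod_m\End(X^I\act m)=T_{\cM_\omega}(X^I,X^I). \]
Enlarging $I$ to the left sends $\theta$ to $X\cdot\theta$, and enlarging it to the right sends $\theta$ to $\theta\cdot X$. These are the transition maps of $S$.
\end{proof}

This completes part~2 of Theorem~\ref{thm.main}.

\section{The Goldstone theorem}\label{sec.gold}

Write $X^n$ for $X^{(-n,0]}$, and regard sectors as functors on $\cB_0$. By Lemma~\ref{lem.atomic} there is a minimal projection $e'\in\cR_0'$ with $e'\Omega\ne0$. Then $e'\cH=m(\one)$ for a simple $m\in\cM_\omega$. The unit vector $\xi=e'\Omega/\|e'\Omega\|$ defines a pure state $\varphi$ on $A_{\le0}$, and
\begin{equation}\label{eq.dom}
\varphi\le\omega/\|e'\Omega\|^2.
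\end{equation}
For each $n$, take a Schmidt decomposition of $\xi$ with respect to $(-n,0]$, and keep some of its terms. The kept terms are supported on a subobject $g_n\subset X^n$. We call $g_n$ a \emph{typical subobject} if the kept terms have total weight at least $9/10$. By the area law, there are typical subobjects with $\ell(g_n)$ bounded.

\begin{proposition}\label{prop.bound}
Let $g_n$ be typical subobjects, defined for $n$ in an infinite set. For each simple $x$ and all large $n$ in this set,
\[ \dim\cM_\omega(m,x\act m)\le2\dim\cC(g_n,g_nx). \]
\end{proposition}

\begin{proof}
Put $\epsilon=1/10$. Let $e_n\in A_{(-n,0]}$ be the projection onto $g_n$, so that $\varphi(1-e_n)\le\epsilon$. Projecting instead onto the kept Schmidt vectors of the other tensor factor gives a projection $e_n'$ on $m(\one)$. It commutes with $A_{(-n,0]}$ and satisfies $e_n'\xi=e_n\xi$.

Let $t_1,\dots,t_N:m\to x\act m$ be isometries with orthogonal ranges, where $N=\dim\cM_\omega(m,x\act m)$. The vectors $\xi_i=t_i\xi\in m(x)$ are orthonormal. We show that they lie close to the subspace
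\[ W_n=\big\{(e_n\ot\id_x)\,\alpha\,e_n\,\xi:\ \alpha\in\cC(X^n,X^nx)\big\}\subset m(x), \]
whose dimension is at most $\dim\cC(g_n,g_nx)$.

Since $t_i$ is an intertwiner,
\[ \|(1-e_n\ot\id_x)\xi_i\|=\|(1-e_n)\xi\|\le\sqrt\epsilon. \]
Since $m$ is simple, for any $\delta>0$ there is a fixed $\alpha\in\cB_0(\one,x)$ with $\|\alpha\xi-\xi_i\|\le\delta$. For large $n$, the projection $e_n'$ commutes with $\alpha^*\alpha$, so
\[ \|\alpha(1-e_n)\xi\|^2=\langle\alpha^*\alpha\xi,(1-e_n')\xi\rangle. \]
Every weak limit point of the $1-e_n'$ commutes with $A_{\le0}$. By irreducibility it is a scalar, and this scalar is at most $\epsilon$. Therefore $\limsup_n\|\alpha(1-e_n)\xi\|^2\le\epsilon(1+\delta)^2$.

By the triangle inequality,
\[ \limsup_n\|\xi_i-(e_n\ot\id_x)\alpha e_n\xi\|\le\sqrt\epsilon+\delta+\sqrt\epsilon(1+\delta). \]
As $\delta$ is arbitrary, the projection of $\xi_i$ onto $W_n$ has squared norm at least $1-4\epsilon-o(1)$. Summing over $i$ gives $\dim W_n\ge(3/5-o(1))N$.
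\end{proof}

\begin{theorem}\label{thm.gold}
If $\omega$ is not ferromagnetic, then $\cM_\omega\cong\cC_Q$ for a Q-system $Q$. If $\omega$ is translation invariant, the converse holds, and $\sigma_n$ is then bounded.
\end{theorem}

\begin{proof}
Suppose that $\sigma_n$ is bounded along a subsequence. Since $\log d\ge0$, Markov's inequality and~\eqref{eq.dom} give a constant $d_0$ such that, along this subsequence, the Schmidt terms of $\xi$ with $d(y)>d_0$ have total weight at most $1/20$. By the area law, the $R$ largest terms have weight at least $19/20$, for some $R$ independent of $n$. The terms that are among these $R$ and have $d(y)\le d_0$ give typical subobjects with $d(g_n)\le Rd_0$. By Proposition~\ref{prop.bound} and Fatou's lemma,
\[ \sum_xd(x)\dim\cM_\omega(m,x\act m)\le2\liminf_n\sum_xd(x)\dim\cC(g_n,g_nx)=2\liminf_nd(g_n)^2<\infty. \]
So~\eqref{eq.dm} is finite and $\cM_\omega\cong\cC_Q$.

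Conversely, let $\omega$ be translation invariant with $\cM_\omega\cong\cC_Q$. The sector $m_k$ at the cut $k$ is an observable in the center of $\cR_k$. Translation preserves~\eqref{eq.dm}, so the distribution of $d(m_k)$ in $\omega$ does not depend on $k$. The observables $m_0$, $y=y_{(0,n]}$ and $m_n$ commute. By~\eqref{eq.restrict}, a joint value can occur only if $m_0\subset y\act m_n$, and then~\eqref{eq.dmm} gives $d(y)\le d(m_0)d(m_n)$. So the distributions of $\log d(y)$ are tight. Their variances are bounded by Lemma~\ref{lem.var}, hence so are their means $\sigma_n$.
\end{proof}

This proves part~3 of Theorem~\ref{thm.main}. It remains to show that both alternatives occur. For the first we use the Q-system model, which is studied for fusion categories in~\cite{MYL}.

\begin{proposition}\label{prop.real}
Let $Q$ be a Q-system, and block sites so that $Q\subset X$. There is a translation invariant gapped ground state with $\cM_\omega\cong\cC_Q$.
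\end{proposition}

\begin{proof}
Let $w_n:Q\to Q^n\subset X^n$ be the iterated comultiplication, an isometry. Let $P_j=w_2w_2^*$ on the sites $j,j+1$, and $h_j=1-P_j$. By the Frobenius relations the $P_j$ commute, and their product over an interval $J$ of length $n$ is $P_J=w_nw_n^*$.

If $a\in A$ is supported in the interior of $J$, then $w_n^*aw_n$ is a bimodule endomorphism of $Q$. It is therefore a scalar $\omega(a)$, independent of $J$, and $P_JaP_J=\omega(a)P_J$. This defines a state with $P_j\Omega=\Omega$. The projections $P_J$ converge strongly to the projection onto $\Omega$. So $\omega$ is pure, and it is a gapped ground state with $\lambda=1$.

For a left $Q$-module $N$, define a half-line sector by completing
\[ F_N(a)=\varinjlim_n\Hom_Q(N,QX^na) \]
in the trace inner product. The transition maps come from $w_2:Q\to QX$. The functor $N\mapsto F_N$ is contravariant and faithful, and $x\act F_N\cong F_{N\bar x}$.

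We check that it is full. The sector $F_Q$ is generated by $\id_Q\in F_Q(\one)$. Indeed, $v\in\Hom_Q(Q,QX^na)$ is obtained by applying $vw_{n+1}^*\in\cC(X^{n+1},X^{n+1}a)$ to $\id_Q$. An intertwiner $F_Q\to F_N$ is therefore determined by the image of $\id_Q$, which is fixed by all $P_j$ with $j<0$. By the Frobenius relations, this fixed subspace of $F_N(\one)$ is $\Hom_Q(N,Q)$. So the functor is full on morphisms out of $F_Q$. By Frobenius reciprocity and semisimplicity, it is fully faithful.

Taking duals of modules identifies the class of $F_Q$ with $\cC_Q$. Finally, the restriction of $\omega$ to $A_{\le0}$ is the normalized vector state of $w_2\in F_Q(Q)=(Q\act F_Q)(\one)$. So this class is $\cM_\omega$.
\end{proof}

\begin{example}[A gapped ferromagnet]
Let $\cC=\Rep SU_q(2)$ with $0<q\le1$, and let $X=V_0\oplus V_{1/2}\oplus V_1$, where $V_j$ has spin $j$. Let $\pi_j$ be the projection onto $V_{1/2}$ at site $j$. Let $\pi_{j,j+1}$ be the projection onto the singlet in $V_{1/2}\ot V_{1/2}$ at the sites $j,j+1$. Take
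\[ H=\sum_j(1-\pi_j)+\sum_j\pi_{j,j+1}, \]
and let $\omega$ be the restriction to $A$ of the product state $\Omega$ of highest weight vectors of $V_{1/2}$.

Symmetric operators preserve the total weight. So the multiples of $\Omega$ are the only vectors of $\cH$ fixed by all $\pi_j$. Hence $\omega$ is pure, and it is a gapped ground state with $\lambda=1$. An interval of length $n$ has charge $V_{n/2}$, so $\sigma_n\to\infty$. By Theorem~\ref{thm.gold}, $\cM_\omega$ is not given by any Q-system.

On a finite open chain, $H$ commutes with the $\pi_j$, and it is at least $1$ unless all $\pi_j=1$. On that subspace it is the ferromagnetic XXZ chain with kink boundary conditions, whose gap is at least $1-2/(q+q^{-1})$ for every length~\cite{KN}. For $q<1$ the system is therefore uniformly gapped in all charge sectors. Requiring such a gap does not remove the ferromagnetic alternative.
\end{example}

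The proof of Theorem~\ref{thm.main} is now complete. We record what it gives when ferromagnetism is impossible.

\begin{corollary}
Suppose that the simple objects of $\cC$ have bounded dimension. A module category is equivalent to $\cM_\omega$ for some gapped ground state $\omega$ of some $\cC$-chain if and only if it is equivalent to $\cC_Q$ for a Q-system $Q$.
\end{corollary}

\begin{remark}
We list three special cases.
\begin{enumerate}
\item Let $\cC$ be the category of $\Gamma$-graded Hilbert spaces, with any associator, for a finitely generated group $\Gamma$. A Q-system is supported on a finite subgroup. So, of the boundary conditions labeled by subgroups of $\Gamma$, only those with a finite subgroup can be gapped. For $\Gamma=\mathbb Z$ this is Goldstone's theorem for $U(1)$. It holds equally for groups with no nonzero homomorphism to $\mathbb R$, where there is no additive charge to twist by.
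\item For $\cC=\Rep G$ with $G$ a compact Lie group, a Q-system is induced from a projective representation of an open subgroup. So the identity component of $G$ is unbroken unless the state is ferromagnetic.
\item Proposition~\ref{prop.bound} constrains ferromagnetic states as well. For $\Rep SU_q(2)$ the fusion rules are multiplicity free, so $\dim\cM_\omega(m,x\act m)\le2R^2$ for all simple $x$. In particular $\cM_\omega$ is never given by a fiber functor: the symmetry is never completely broken.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{JW} W.~Ji and X.-G.~Wen, \emph{Categorical symmetry and noninvertible anomaly in symmetry-breaking and topological phase transitions}, arXiv:1912.13492.

\bibitem{KLWZZ} L.~Kong, T.~Lan, X.-G.~Wen, Z.-H.~Zhang and H.~Zheng, \emph{Algebraic higher symmetry and categorical symmetry}, arXiv:2005.14178.

\bibitem{ABEHS} F.~Apruzzi, F.~Bonetti, I.~Garc\'ia Etxebarria, S.~S.~Hosseini and S.~Sch\"afer-Nameki, \emph{Symmetry TFTs from string theory}, arXiv:2112.02092.

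\bibitem{TW} R.~Thorngren and Y.~Wang, \emph{Fusion category symmetry I}, arXiv:1912.02817.

\bibitem{BBPS} L.~Bhardwaj, L.~E.~Bottini, D.~Pajer and S.~Sch\"afer-Nameki, \emph{Gapped phases with non-invertible symmetries: (1+1)d}, arXiv:2310.03784.

\bibitem{Jon} C.~Jones, \emph{DHR bimodules of quasi-local algebras and symmetric quantum cellular automata}, arXiv:2304.00068.

\bibitem{BJ} I.~Bunner and C.~Jones, \emph{Universal fusion category symmetries on tensor products of infinite-dimensional Hilbert spaces}, arXiv:2605.21327.

\bibitem{GLM} J.~Garre-Rubio, L.~Lootens and A.~Moln\'ar, \emph{Classifying phases protected by matrix product operator symmetries using matrix product states}, Quantum \textbf{7} (2023) 927.

\bibitem{EJ} D.~E.~Evans and C.~Jones, \emph{An operator algebraic approach to fusion category symmetry on the lattice}, arXiv:2507.05185.

\bibitem{MYL} Y.~Ma, G.~Yue and T.~Lan, \emph{Bulk-boundary correspondence of (1+1)D symmetric gapped phases}, arXiv:2606.19137.

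\bibitem{Landau} \emph{The generalized Landau paradigm for quasi-local algebras}, arXiv:2612.31353.

\bibitem{BS} T.~D.~Brennan and Z.~Sun, \emph{A SymTFT for continuous symmetries}, arXiv:2401.06128.

\bibitem{AB} A.~Antinucci and F.~Benini, \emph{Anomalies and gauging of U(1) symmetries}, arXiv:2401.10165.

\bibitem{JLTWZ} Q.~Jia, R.~Luo, J.~Tian, Y.-N.~Wang and Y.~Zhang, \emph{Categorical symmetries via operator algebras}, arXiv:2604.25821.

\bibitem{Lan} T.~Lan, \emph{Tube category, tensor renormalization and topological holography}, arXiv:2412.07198.

\bibitem{LPW} L.~Landau, J.~F.~Perez and W.~F.~Wreszinski, \emph{Energy gap, clustering, and the Goldstone theorem in statistical mechanics}, J.~Stat.~Phys. \textbf{26} (1981) 755.

\bibitem{Tam} D.~Tambara, \emph{Distributors on a tensor category}, Hokkaido Math.~J. \textbf{35} (2006) 379.

\bibitem{PS} C.~Pastro and R.~Street, \emph{Doubles for monoidal categories}, Theory Appl.~Categ. \textbf{21} (2008) 61.

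\bibitem{Has} M.~B.~Hastings, \emph{An area law for one-dimensional quantum systems}, J.~Stat.~Mech. (2007) P08024.

\bibitem{ALV} I.~Arad, Z.~Landau and U.~Vazirani, \emph{Improved one-dimensional area law for frustration-free systems}, Phys.~Rev.~B \textbf{85} (2012) 195145.

\bibitem{AKLV} I.~Arad, A.~Kitaev, Z.~Landau and U.~Vazirani, \emph{An area law and sub-exponential algorithm for 1D systems}, arXiv:1301.1162.

\bibitem{Mat} T.~Matsui, \emph{Boundedness of entanglement entropy and split property of quantum spin chains}, Rev.~Math.~Phys. \textbf{25} (2013) 1350017.

\bibitem{Oga} Y.~Ogata, \emph{A $\mathbb Z_2$-index of symmetry protected topological phases with time reversal symmetry for quantum spin chains}, Commun.~Math.~Phys. \textbf{374} (2020) 705.

\bibitem{BDL} D.~Buchholz, C.~D'Antoni and R.~Longo, \emph{Nuclear maps and modular structures I}, J.~Funct.~Anal. \textbf{88} (1990) 233.

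\bibitem{NY} S.~Neshveyev and M.~Yamashita, \emph{Categorically Morita equivalent compact quantum groups}, Doc.~Math. \textbf{23} (2018) 2165.

\bibitem{BR} O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer (1997).

\bibitem{Day} B.~Day, \emph{A reflection theorem for closed categories}, J.~Pure Appl.~Algebra \textbf{2} (1972) 1.

\bibitem{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych and V.~Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J.~reine angew.~Math. \textbf{677} (2013) 135.

\bibitem{KN} T.~Koma and B.~Nachtergaele, \emph{The spectral gap of the ferromagnetic XXZ chain}, Lett.~Math.~Phys. \textbf{40} (1997) 1.

\end{thebibliography}

\end{document}
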